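\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\Col}{\mathrm{Col}}

\title{Approximately Recognizing $k$-inducible Digraphs is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{majority dimension} of a digraph is the least number of voters whose pairwise majority relation it is. Brandt and Frank recently proved that inducibility by $k$ voters is NP-complete for each fixed $k\ge3$. We show that no constant number of additional voters makes the problem easy: for every fixed $\ell\ge5$, it is NP-hard to distinguish tournaments induced by five voters from tournaments that need more than $\ell$ voters. We then ask how many additional voters do help. Given a tournament of majority dimension $k$ on $n$ alternatives, we find an inducing profile with $O(k^2\log^3n)$ voters in polynomial time, which yields an $O(\sqrt n\log^{3/2}n)$-approximation. The exponents $2$ and $1/2$ are optimal under the planted clique hypothesis at inverse polylogarithmic edge densities. The usual hypothesis, at density $1/2$, already excludes the approximation factor $n^{1/4-\delta}$ for every $\delta>0$.
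\end{abstract}

\section{Introduction}\label{sec:intro}

Voters with linear preferences induce a digraph on the alternatives, in which $x$ beats $y$ if a strict majority prefers $x$ to~$y$. McGarvey~\cite{McG} showed that all asymmetric digraphs can be obtained like this, and the worst case on $n$ alternatives takes $\Theta(n/\log n)$ voters~\cite{Ste,EM}. In the terminology of Bachmeier et al.~\cite{Bac}, a digraph is \emph{$k$-inducible} if some $k$ voters induce it, and its \emph{majority dimension} is the least such~$k$.

Brandt and Frank~\cite{BF} proved that $k$-inducibility is NP-complete for each fixed $k\ge3$. The majority dimension of a tournament is odd, so their result for three voters excludes approximation factors below $5/3$. It does not say what happens if a few more voters than necessary may be used. For the Pareto relation, this question has a drastic answer: the dimension of a partial order cannot be approximated within $n^{1-\delta}$ unless $\mathrm{NP}=\mathrm{ZPP}$~\cite{CLN}.

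Our first result strengthens the theorem of Brandt and Frank, for every $k\ge5$, to an arbitrarily large gap.

\begin{theorem}\label{thm:gap}
For all fixed $5\le k\le\ell$, it is NP-hard to distinguish $k$-inducible digraphs from digraphs of majority dimension greater than~$\ell$. For odd $k$, this holds for tournaments.
\end{theorem}

For tournaments, there is a limit to how large such a gap can be.

\begin{theorem}\label{thm:alg}
Given a tournament of majority dimension $k$ on $n$ alternatives, an inducing profile with $O(\min\{k^2\log^3n,\,n\})$ voters can be computed in polynomial time. In particular, the majority dimension of a tournament can be approximated within $O(\sqrt n\log^{3/2}n)$.
\end{theorem}

Our third result matches these bounds in the exponent. It uses the planted clique hypothesis $\PC(p)$, which says that a planted clique of size $N^{1/2-\Omega(1)}$ cannot be efficiently detected in the random graph $G(N,p)$ (see Definition~\ref{def:pc}).

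\begin{theorem}\label{thm:tight}
Let $0<\delta<1/8$, and consider tournaments on $n$ alternatives.
\begin{enumerate}[label=(\alph*)]
\item If $\PC(1/2)$ holds, then no randomized polynomial-time algorithm distinguishes majority dimension at most $n^{3/4+\delta}$ from majority dimension at least $n^{1-\delta}$.
\item If $\PC(\lceil\log N\rceil^{-c})$ holds for every integer $c\ge1$, then the same is true with $n^{1/2+\delta}$ in place of $n^{3/4+\delta}$.
\end{enumerate}
\end{theorem}

Under the hypothesis in~(b), the optimal approximation exponent for tournaments is therefore $1/2$, whereas it is $1$ for partial orders. Moreover, adding an alternative that loses to all others does not change the majority dimension. Padding in this way shows that, for all $0<\gamma\le1/2$ and $0<\delta<\gamma$, dimension at most $n^\gamma$ cannot be efficiently distinguished from dimension at least $n^{2\gamma-\delta}$. By Theorem~\ref{thm:alg}, it can be distinguished from dimension at least $n^{2\gamma+\delta}$. The threshold is thus quadratic throughout the polynomial range.

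Two limitations remain. We do not know whether Theorem~\ref{thm:gap} holds for $k\in\{3,4\}$. And Theorem~\ref{thm:tight} is not an NP-hardness result. Its hypotheses are stronger than $\mathrm P\ne\mathrm{NP}$, and we do not know whether the one in~(b) follows from the one in~(a). Hajek, Wu, and Xu~\cite{HWX} discuss the hypothesis at small densities. It has been used at the much smaller density $2^{-\log^{0.99}N}$~\cite{ABW} and is supported by lower bounds for statistical algorithms~\cite{Fel}.

The proof of Theorem~\ref{thm:gap} starts from the recent hardness of finding large independent sets in $3$-colorable graphs~\cite{OAI}; see also~\cite{FMW}. The alternatives are intervals that represent the edges of an ordered graph. Three voters encode a coloring by sorting each interval according to its left or its right end. The obstacle is that their vote on two \emph{crossing} intervals depends on the coloring, which the reduction does not know. We therefore first transform the graph so that two further voters can neutralize all crossings. The transformation builds on on-line colorings of forests~\cite{Bea} and on the encoding of on-line games as graphs~\cite{KW}. The passage from vertices to edges is the arc-graph method~\cite{HE}, known from interval orders~\cite{FHRT} and approximate coloring~\cite{KOWZ}. As in~\cite{BF}, Ramsey's theorem is used to control arbitrary voters.

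Theorem~\ref{thm:alg} combines boosting~\cite{Fre} with the acyclic subgraph algorithm of Charikar, Makarychev, and Makarychev~\cite{CMM}. For Theorem~\ref{thm:tight}, we build a tournament from random rectangles, which few voters can induce. We show that it cannot be told apart from a tournament that contains independent noise and hence needs many voters. A single planted clique can be detected with inverse polynomial advantage, which is too much for a hybrid argument over many rectangles. We remove this advantage by mixing rectangles of several heights and adapting an argument of Nagda and Raghavendra~\cite{NR}, which builds on~\cite{HS}.

Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:cross} transforms the graph, and Section~\ref{sec:five} proves Theorem~\ref{thm:gap}. Sections~\ref{sec:alg} and~\ref{sec:many} prove Theorems~\ref{thm:alg} and~\ref{thm:tight}. One analytic lemma is deferred to Appendix~\ref{app:amp}.

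\section{Preliminaries}\label{sec:prelim}

A \emph{profile} is a nonempty list of linear orders, called \emph{voters}, on a set of alternatives. The \emph{margin} $\mu(x,y)$ is the number of voters who prefer $x$ to $y$ minus the number who prefer $y$ to~$x$. The induced digraph has the arc $x\to y$ if and only if $\mu(x,y)>0$. We write $\dim$ for the majority dimension. A voter who \emph{sorts} by some key prefers smaller keys. Logarithms are binary unless written as $\ln$, and $[m]=\{1,\dots,m\}$. The following properties are standard; see \cite{BF}, \cite{EM}, and~\cite{Ste}, respectively.

\begin{observation}
\leavevmode
\begin{enumerate}[leftmargin=3.2em]
\item[(M1)] If $\mu(x,y)>\mu(x',y')$, then some voter prefers $x$ to $y$ and $y'$ to~$x'$.
\item[(M2)] For pairwise disjoint sets $X_1,Y_1,\dots,X_r,Y_r$, there are two voters who both prefer all of $X_i$ to all of $Y_i$ for every~$i$ and who disagree on all other pairs.
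\item[(M3)] At most $n^{nK}$ digraphs on a given set of $n\ge2$ alternatives have majority dimension at most~$K$.
\end{enumerate}
\end{observation}

\begin{proof}
If (M1) failed, every voter who prefers $x$ to $y$ would prefer $x'$ to~$y'$. For (M2), let $Z$ be the set of remaining alternatives, order each set arbitrarily, and take $X_1Y_1\cdots X_rY_rZ$ and $\bar Z\bar X_r\bar Y_r\cdots\bar X_1\bar Y_1$, where a bar reverses the order. For (M3), there are at most $(n!+1)^K$ profiles with at most $K$ voters.
\end{proof}

We use two results from the literature.

\begin{fact}[{\cite[Theorem~1.1]{OAI}}]\label{fact:col}
For every fixed $0<\eta<1/3$, it is NP-hard to distinguish $3$-colorable graphs from graphs in which every independent set contains less than an $\eta$-fraction of the vertices.
\end{fact}

For a matrix $A$, let $A(S,S')$ be the sum of its entries in $S\times S'$, and let $\|A\|_C=\max_{S,S'}|A(S,S')|$.

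\begin{fact}[\cite{AN}]\label{fact:cut}
For some rational $c_0>0$, a deterministic polynomial-time algorithm finds, for every rational matrix~$A$, sets $S,S'$ with $|A(S,S')|\ge c_0\|A\|_C$.
\end{fact}

The next definition follows~\cite{HWX}.

\begin{definition}[Planted clique hypothesis]\label{def:pc}
Let $p=p(N)\in(0,1/2]$. The hypothesis $\PC(p)$ states the following for every $\eta>0$, every sequence $s(N)\le N^{1/2-\eta}$, and every randomized polynomial-time algorithm. Planting a clique on $s(N)$ uniformly random vertices of $G(N,p)$ changes the acceptance probability of the algorithm by~$o(1)$.
\end{definition}

\section{Removing Crossings from a Graph}\label{sec:cross}

In a graph with linearly ordered vertices, we write an edge as $\alpha\beta$ with $\alpha<\beta$. We distribute the vertices of a hard instance over a rooted tree so that edges do not cross along a branch.

\begin{lemma}\label{lem:cross}
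Fix $K\ge2$. Given a graph $G$ on $N$ vertices, one can construct in polynomial time an ordered graph $H$, a rooted tree, and a tree node $h(\alpha)$ for each vertex $\alpha$ of $H$ with the following properties.
\begin{enumerate}[leftmargin=3.2em]
\item[(H1)] For every edge $\alpha\beta$, the node $h(\alpha)$ is a proper ancestor of $h(\beta)$.
\item[(H2)] If $\alpha\beta$ and $\gamma\delta$ are edges with $\alpha<\gamma<\beta<\delta$, then $h(\beta)$ is not a proper ancestor of $h(\delta)$.
\item[(H3)] If $G$ is $3$-colorable, then so is $H$.
\item[(H4)] If all independent sets of $G$ have size at most $N/(2K)$, then $H$ is not $K$-colorable.
\end{enumerate}
\end{lemma}

\subsection{The Graph $H$}

Let $V(G)=\{0,\dots,N-1\}$, $B=8KN$, $\Gamma=8K$, and $r=4K+1$. The \emph{window} of \emph{scale} $d$ and \emph{index} $w$ is the set $\{wB^d,\dots,(w+1)B^d-1\}$. We only consider windows contained in $\{0,\dots,B^{r\Gamma}-1\}$. Any two windows are nested or disjoint, and each window of scale $d+1$ consists of $B$ \emph{children} of scale~$d$.

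A \emph{history} of length $j\le r$ is a sequence $h=((d_1,s_1),\dots,(d_j,s_j))$ of pairs of integers with $(i-1)\Gamma\le d_i<i\Gamma$ and $0\le s_i<B$. The histories form a rooted tree under the prefix relation. If $j\ge1$, a window of scale $d_j$ and index $w$ is \emph{active} for $h$ if $(w+s_j)\bmod B<N$. This residue is a vertex of $G$, which we call the \emph{label} of the window.

The vertices of $H$ are the pairs $\alpha=(h,I)$ such that $I$ is active for~$h$. We put $h(\alpha)=h$ and $I_\alpha=I$, and $\alpha$ inherits the label of~$I$. A vertex is \emph{present} at a history $h$ if its own history is a prefix of~$h$, possibly $h$ itself. The vertices present at $h$ have distinct windows, and those whose windows are maximal under inclusion are \emph{exposed} at~$h$. We join $\alpha$ to $\beta$ if $\alpha$ is exposed at the parent of $h(\beta)$, $I_\alpha\subset I_\beta$, and the two labels are adjacent in~$G$. Finally, we order the vertices by the largest element of their window, then by increasing scale, and then arbitrarily. In an edge as just described, $\alpha$ precedes~$\beta$.

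\begin{proof}[Proof of Lemma~\ref{lem:cross}, (H1)--(H3)]
There are $N^{O(1)}$ histories and windows because $K$ is fixed. Property (H1) holds by construction. For (H3), give each vertex the color of its label.

Suppose that (H2) fails. By (H1), all four vertices are present at $h(\delta)$. As $\alpha<\gamma<\beta$ and $I_\alpha\subset I_\beta$, the largest element of $I_\gamma$ lies in~$I_\beta$. So these two windows are nested, and $\gamma<\beta$ gives $I_\gamma\subsetneq I_\beta$. But $\beta$ is present at the parent of $h(\delta)$. Hence $\gamma$ is not exposed there, and $\gamma\delta$ is not an edge.
\end{proof}

\subsection{The Chromatic Number}

We show that each move of a random history increases the expected number of colors on the exposed vertices of a given label.

\begin{proof}[Proof of Lemma~\ref{lem:cross}, (H4)]
Suppose that $H$ has a proper $K$-coloring. Let $\Col(h,I,v)$ be the set of colors of the vertices that are exposed at~$h$, have label~$v$, and whose window is contained in~$I$. This set is monotone in~$I$. Define
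\[
\Psi_j=\E\,|\Col(h,I,v)|,
\]
where $h$ is a history of length $j$, $I$ is a window of scale $j\Gamma$, and $v\in V(G)$, all uniform and independent. We prove $\Psi_{j+1}\ge\Psi_j+1/4$ for $j<r$. This gives $\Psi_r>K$, a contradiction.

Extend $h$ by a uniform move $(d,s)$ to a history~$h'$, and let $J$ be a uniform window of scale $d+1$. Since $j\Gamma<d+1\le(j+1)\Gamma$, monotonicity yields
\[
\Psi_{j+1}-\Psi_j\ \ge\ \E\,|\Col(h',J,v)|-\E\,|\Col(h,J,v)|.
\]

\emph{Colors that are lost.} Fix $h,d,J,v$, and choose one witness vertex for each color in $\Col(h,J,v)$. The window of a witness lies in a child of~$J$. The witness remains exposed unless this child is active for~$h'$, which has probability $N/B$ over~$s$. The expected number of lost colors is thus at most $KN/B=1/8$.

\emph{Colors that are gained.} Exactly one child $I$ of $J$ is active for $h'$ with label~$v$. For fixed $J$ and~$v$, the map $s\mapsto I$ is a bijection. So, given $h$ and~$d$, the window $I$ is uniform of scale $d$ and independent of~$v$.

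Fix $h,d,I$. Each $v$ now determines $s$, and hence a vertex $(h',I)$ with label~$v$. Call its color~$c_v$. If $u$ and $v$ are adjacent in~$G$, then $c_v\notin\Col(h,I,u)$ by the definition of the edges of~$H$. Therefore $v\mapsto c_v$ properly colors the subgraph of $G$ induced by $\{v:c_v\in\Col(h,I,v)\}$. This set has at most $K\cdot N/(2K)$ elements, so $c_v\notin\Col(h,I,v)$ with probability at least~$1/2$.

Along the chain of windows that contain a fixed point, $\Col(h,\cdot,v)$ grows at most $K$ times. As $d$ is uniform among $\Gamma$ values, $\Col(h,I,v)\ne\Col(h,J,v)$ has probability at most $K/\Gamma=1/8$. Thus $c_v\notin\Col(h,J,v)$ with probability at least $3/8$. We always have $c_v\in\Col(h',J,v)$, so the expected net gain is at least $3/8-1/8=1/4$.
\end{proof}

\section{The Reduction for Five Voters}\label{sec:five}

Fix $\ell$. By Ramsey's theorem, there is an $m$ such that every coloring of the $4$-subsets of $[m]$ with $8^\ell$ colors is constant on the $4$-subsets of some $6$-set. Put $q=((m^2)!)^\ell$ and $K=2^q$. Given a graph $G$, let $H$ be the graph from Lemma~\ref{lem:cross}.

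\subsection{Construction}

For each edge $e=\alpha\beta$ of $H$ and all $i,j\in[m]$, there is an alternative $x=e(i,j)$ with \emph{left end} $l(x)=(\alpha,i)$ and \emph{right end} $r(x)=(\beta,j)$. We order all ends lexicographically and break ties between ends of different alternatives in a fixed way. In particular, $l(x)<r(x)$.

Let $x$ belong to the edge $\alpha\beta$ and $y$ to the edge $\gamma\delta$, where $r(x)<r(y)$. We call the pair \emph{special} if all of the following hold.
\begin{enumerate}[leftmargin=3.2em]
\item[(S1)] The node $h(\beta)$ is a proper ancestor of $h(\delta)$.
\item[(S2)] We have $l(y)<r(x)$.
\item[(S3)] If $l(x)<l(y)$, then $\alpha\ne\gamma$.
\end{enumerate}
The tournament $T_5$ contains $y\to x$ if the pair is special, and $x\to y$ otherwise. The digraph $T_6$ is obtained from $T_5$ by deleting the arcs on special pairs.

\subsection{Correctness}

\begin{lemma}\label{lem:complete}
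If $H$ is $3$-colorable, then $T_5$ is $5$-inducible and $T_6$ is $6$-inducible.
\end{lemma}

\begin{proof}
Let $c\colon V(H)\to[3]$ be a proper coloring. The voters treat an alternative $x$ of an edge $\alpha\beta$ as follows.
\begin{itemize}
\item Voter $t\in[3]$ sorts by the key $l(x)$ if $c(\alpha)=t$, and by the key $r(x)$ otherwise.
\item Voters $4$ and $5$ sort by the position of $h(\beta)$ in a postorder of the tree. They visit the children of each node in opposite orders, and they break ties in opposite ways.
\item Voter $6$ sorts by $r(x)$.
\end{itemize}
Consider $x$ and $y$ as in the construction. The two voters in $[3]\setminus\{c(\gamma)\}$ prefer~$x$. Voters $4$ and $5$ both prefer $y$ exactly if (S1) holds. So if (S1) fails, at least three of the first five voters prefer~$x$, as required.

If (S1) holds, then voter $c(\gamma)$ decides. This voter prefers $y$ if and only if (S2) holds and $l(x)<l(y)$ implies $c(\alpha)\ne c(\gamma)$. Suppose that $l(x)<l(y)<r(x)$. Then $\alpha\le\gamma\le\beta<\delta$, and (H2) forces $\gamma\in\{\alpha,\beta\}$. Since $c(\alpha)\ne c(\beta)$, we get $c(\alpha)\ne c(\gamma)$ if and only if $\alpha\ne\gamma$. Hence voter $c(\gamma)$ prefers $y$ exactly if the pair is special.

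The first five voters thus induce~$T_5$, and each special pair is decided by three votes to two. Voter $6$ always prefers~$x$, so all six voters induce~$T_6$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $T_5$ or $T_6$ is induced by at most $\ell$ voters, then $H$ is $K$-colorable.
\end{lemma}

\begin{proof}
Each voter orders the alternatives of an edge~$e$ and thereby defines a linear order on $[m]^2$. The list of these orders is the \emph{type} of~$e$. There are at most $q$ types. We claim that consecutive edges $e=\alpha\beta$ and $f=\beta\gamma$ have different types.

The pair $e(i,j),f(i',j')$ satisfies (S1) by (H1), and it satisfies (S3). So $e(i,j)\to f(i',j')$ is an arc if $j<i'$, and it is not an arc if $i'<j$. Color a set $\{a<b<c<d\}\subseteq[m]$ by recording how each voter orders the three pairs
\[
e(a,b),\,f(c,d);\qquad e(a,c),\,f(b,d);\qquad e(b,c),\,e(a,d).
\]
Take a $6$-set on which this coloring is constant, and rename its elements $1<\dots<6$. By (M1), there is a voter $\succ$ with $e(a,b)\succ f(c,d)$ and $f(b,d)\succ e(a,c)$ for one, and hence for all, $a<b<c<d$ in this set. Consequently,
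\[
e(2,3)\succ f(4,6)\succ e(1,5)\qquad\text{and}\qquad f(2,6)\succ e(1,3)\succ f(4,5).
\]
As $\{1,2,3,5\}$ and $\{2,4,5,6\}$ have the same color, the first chain gives $e(4,5)\succ e(2,6)$. The second gives $f(2,6)\succ f(4,5)$. This proves the claim.

Now color each vertex $\beta$ by the set of types of the edges~$\alpha\beta$. The type of an edge $\beta\gamma$ belongs to the color of $\gamma$ but not to that of~$\beta$. So this is a proper coloring with at most $2^q=K$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Fact~\ref{fact:col} with $\eta=1/(2K)$. Output $T_5$ if $k$ is odd and $T_6$ if $k$ is even. If $G$ is $3$-colorable, then the output is $k$-inducible by (H3) and Lemma~\ref{lem:complete}, because pairs of opposite voters can be added. In the other case, its majority dimension exceeds $\ell$ by (H4) and Lemma~\ref{lem:sound}.
\end{proof}

\section{Finding a Small Profile}\label{sec:alg}

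Given nonnegative weights on the arcs of a tournament, the \emph{surplus} of a linear order is the weight of the arcs it agrees with minus the weight of the others. The next lemma is essentially due to Charikar, Makarychev, and Makarychev~\cite{CMM}. We include the short proof.

\begin{lemma}\label{lem:weak}
Let a $k$-inducible tournament on $n\ge2$ alternatives have nonnegative rational arc weights with sum~$1$. An order with surplus at least $\eta=c_0/(4k\lceil\log n\rceil)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
For an arc $x\to y$, let $A(x,y)$ be its weight and $A(y,x)=-A(x,y)$. The diagonal of $A$ is zero. In an inducing profile, every arc has margin at least~$1$, so some voter has surplus at least~$1/k$. Halve the order of this voter recursively. On one of the $\lceil\log n\rceil$ levels, the pairs of halves $(X_i,Y_i)$ satisfy $\sum_iA(X_i,Y_i)\ge1/(k\lceil\log n\rceil)$. For independent uniform signs $\xi_i$, this sum is the expectation of $\sum_{i,j}\xi_i\xi_jA(X_i,Y_j)$, which is always at most $4\|A\|_C$. So Fact~\ref{fact:cut} provides sets with $A(S,S')\ge\eta$, after exchanging $S$ and $S'$ if necessary.

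List $S\setminus S'$, then $S\cap S'$, then $S'\setminus S$. By skew-symmetry, the arcs between these parts contribute exactly $A(S,S')$. Put the remaining alternatives first or last, whichever contributes more. Order each of the four parts by the better of two opposite orders. All these further contributions are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Start with weight $1$ on each arc. In each round, apply Lemma~\ref{lem:weak} to the normalized weights and add the resulting order to the profile. Multiply the weights of the arcs it agrees with by $1-\eta/2$, and the other weights by $1+\eta/2$. After $t$ rounds, the total weight is at most $n^2(1-\eta^2/2)^t$. An arc with nonpositive margin has weight at least $(1-\eta^2/4)^{t/2}\ge(1-\eta^2/2)^{t/2}$. If such an arc exists, then $1\le n^2e^{-t\eta^2/4}$. Hence any $t>8\eta^{-2}\ln n$ suffices, and we can take $t=O(k^2\log^3n)$.

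Applying (M2) to each alternative and the set of alternatives it beats gives an inducing profile with $2n$ voters. So we can try $k=1,\dots,2n$ until the procedure succeeds, and return the smaller of the two profiles. The approximation factor is $O(\min\{k\log^3n,\,n/k\})=O(\sqrt n\log^{3/2}n)$.
\end{proof}

\section{The Reduction for Many Voters}\label{sec:many}

In this section, all matrices are $n\times n$, and $n$ is sufficiently large. A \emph{rectangle} is the indicator matrix of a set of rows times a set of columns. A quantity is \emph{negligible} if it is $n^{-\omega(1)}$. A \emph{test} is a randomized polynomial-time algorithm, and its \emph{advantage} on two distributions is the absolute difference of its acceptance probabilities. We ignore the exponentially small errors caused by sampling rational probabilities.

Fix a rational $0<\varepsilon\le1/100$, and put
\[
N=\lceil n^{1+\varepsilon}\rceil,\qquad \rho=1/\lceil n^{1/2+\varepsilon}\rceil,\qquad D=\lceil10/\varepsilon\rceil.
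\]
We assume $\PC(p)$, where $p$ is $1/2$ or $\lceil\log N\rceil^{-c}$ for a constant~$c$. By Lagrange interpolation, there are rational $b_1,\dots,b_D$ such that the functional
\[
\mathcal L(\phi)=\phi'(0)-\sum_{j=1}^Db_j\bigl(\phi(j/D)-\phi(0)\bigr)
\]
vanishes on all polynomials of degree at most~$D$. Let $\Lambda=\lceil2+2\sum_j|b_j|\rceil$. This constant depends only on~$\varepsilon$, and not on~$p$.

\subsection{Trading Rectangles for Noise}

For $\tau\in[0,1]$, let $S_\tau$ be the random rectangle that contains each row with probability $\tau\rho$ and each column with probability~$\rho$, all independently. Let $S_*$ consist of one uniformly random row, with columns chosen in the same way. Let $Q_\tau$ be a matrix of independent $\mathrm{Bernoulli}(p)$ entries in which the entries of $S_\tau$ are then set to~$1$. The following lemma is proved in Appendix~\ref{app:amp}.

\begin{lemma}\label{lem:amp}
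Let the polynomial $\Phi(\tau)$ be the acceptance probability of a fixed test on~$Q_\tau$. Then $|\mathcal L(\Phi)|\le n^{-3}$ for all large~$n$.
\end{lemma}

We define two random matrices, called \emph{steps}.
\begin{itemize}
\item A step $P^+$ is a copy of $S_{j/D}$ with probability $b_j/n$ for each $j$ with $b_j>0$. Otherwise it is zero.
\item A step $P^-$ is a copy of $S_{j/D}$ with probability $-b_j/n$ for each $j$ with $b_j<0$, and a copy of $S_*$ with probability~$\rho$. Otherwise it is zero.
\end{itemize}
Let $m\ge1$ and $\lambda\ge2$ be integers of size at most $n^{1/4}$ that are computable from $n$ in polynomial time. Let $\nu$ be the distribution $\mathrm{Bin}(m/\rho,\rho)$, which has mean~$m$. A \emph{noise matrix} has independent entries with distribution~$\nu$. We will choose the parameters so that
\begin{equation}\label{eq:shift}
\Pr_{a\sim\nu}\bigl[\nu(a+\lambda)<p\,\nu(a)\bigr]\quad\text{is negligible.}
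\end{equation}

\begin{lemma}\label{lem:step}
Assume \eqref{eq:shift}, and let $W$ be a noise matrix independent of the steps. Every test has advantage at most $2n^{-4}$ on $W+\lambda P^+$ and $W+\lambda P^-$.
\end{lemma}

\begin{proof}
We use an entrywise change of distribution, as in~\cite{BBH}. Choose a probability distribution $\nu_1$ with
\[
\min\{\nu(a-\lambda),\,\nu(a)/p\}\le\nu_1(a)\le\nu(a)/p\qquad\text{for all }a.
\]
It can be computed greedily, since the lower bounds sum to at most $1$ and the upper bounds to at least~$1$. By~\eqref{eq:shift}, $\nu_1$ has negligible total variation distance from $\nu$ shifted by~$\lambda$. Put $\nu_0=(\nu-p\nu_1)/(1-p)$. Given a $0/1$ matrix, replace each entry $i$ by an independent sample from~$\nu_i$. For any rectangle~$S$, this maps a $\mathrm{Bernoulli}(p)$ matrix whose entries in $S$ are set to $1$ to a matrix within negligible distance of $W+\lambda S$.

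Compose the given test with this map, and define $\Phi$ as in Lemma~\ref{lem:amp}. Let $\Phi_*$ be the acceptance probability when $S_*$ is used in place of~$S_\tau$. Then $\Phi'(0)=\rho n(\Phi_*-\Phi(0))$. Up to a negligible error, the advantage is therefore the absolute value of
\[
\sum_j\frac{b_j}n\bigl(\Phi(j/D)-\Phi(0)\bigr)-\rho\bigl(\Phi_*-\Phi(0)\bigr)=-\frac{\mathcal L(\Phi)}n.\qedhere
\]
\end{proof}

\subsection{Construction}

A \emph{layer} $A^\pm$ is a sum of $R=2mn/\rho^2$ independent steps~$P^\pm$. We use three properties of layers.
\begin{enumerate}[leftmargin=3.2em]
\item[(A1)] Every entry of $A^\pm$ is binomial with mean at most $\Lambda m$.
\item[(A2)] Except with negligible probability, each row and each column meets at most $2\Lambda m/\rho$ of the rectangles in~$A^+$.
\item[(A3)] Except with negligible probability, $A^-=W'+C$. Here $W'$ is a noise matrix, and $C$ is independent of~$W'$, can be sampled in polynomial time, and satisfies $0\le C\le A^-$.
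\end{enumerate}
Indeed, a step covers a given entry with probability at most $\Lambda\rho^2/(2n)$, which gives (A1). A step $P^+$ meets a given row or column with probability at most $\Lambda\rho/(2n)$, so Chernoff's bound gives (A2). For (A3), each row is chosen by $2m/\rho$ steps of type $S_*$ in expectation. Except with negligible probability, every row is chosen at least $m/\rho$ times. Let $W'$ be the sum of the first $m/\rho$ such steps for each row, padded with fresh ones if there are too few. Let $C$ be the sum of all other steps. The column sets used in $W'$ are independent of each other and of everything that determines~$C$.

Let $L=O(\log n)$ be a positive integer. For a noise matrix $W$ and layers $A_1^\pm,\dots,A_L^\pm$, all independent, put
\[
X^\pm=W+\sum_{t=1}^L\lambda^tA_t^\pm.
\]

\begin{lemma}\label{lem:hybrid}
Assume \eqref{eq:shift}. Every test has advantage at most $1/n$ on $X^+$ and~$X^-$.
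\end{lemma}

\begin{proof}
Replace the $LR$ steps $P^+$ by steps $P^-$ one at a time, in increasing order of layers. When a step of layer $t$ is replaced, all lower layers have already been converted. By (A3) for layer $t-1$, or using $W$ if $t=1$, the two adjacent hybrids are within negligible distance of
\[
\lambda^{t-1}(W'+\lambda P^\pm)+C'.
\]
Here $W'$ is a noise matrix, and $C'$ is independent of $W'$ and $P^\pm$, has the same distribution in both hybrids, and can be sampled in polynomial time. Consider the test that picks one of the $LR$ replacements uniformly, samples~$C'$, and runs the given test on $\lambda^{t-1}$ times its input plus~$C'$. Applying Lemma~\ref{lem:step} to it shows that the given test has advantage at most $3LRn^{-4}$. This is at most $1/n$ because $R=O(n^{2.3})$.
\end{proof}

For an integer matrix $Z$, let $T(Z)$ be the following tournament, whose $2n$ alternatives are the rows and the columns. The rows are ordered transitively by index, and so are the columns. A row $x$ beats a column $y$ if and only if $Z(x,y)\ge0$. We will choose thresholds $\theta_y$ for the columns, independently of~$X^\pm$, and write $\theta$ for the matrix with entries $\theta(x,y)=\theta_y$. Our two random tournaments are
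\[
T^+=T(X^+-\theta)\qquad\text{and}\qquad T^-=T(X^--\theta).
\]

\subsection{Correctness}

The noise $W$ has so little weight that it hardly affects~$T^+$, and the rest of $X^+$ consists of rectangles. In~$X^-$, there is noise in the top layer. The next two lemmas turn these facts into bounds on the majority dimension.

\begin{lemma}\label{lem:few}
Let $Z$ be a sum of rectangles with signs $\pm1$, repetitions allowed. If each row and each column meets at most $\Delta\le n$ terms, then $\dim T(Z)=O(\Delta\log^2n)$.
\end{lemma}

\begin{proof}
Color the terms independently and uniformly with $\Delta$ colors, and let $b=\lceil3\log n\rceil$. A given row or column meets more than $b$ terms of a given color with probability at most $1/(b+1)!\le n^{-3}$. So we can fix a coloring in which this never happens. For each row and each column, number the terms of each color that meet it.

For a color $c$ and $i,j\in[b]$, restrict each term of color $c$ to the rows in which it has number $i$ and the columns in which it has number~$j$. As $i$ and $j$ vary, these pieces partition the term. For fixed $c,i,j$, they have disjoint row sets and disjoint column sets. So (M2) realizes them with two voters, where rows and columns exchange roles in negative pieces. Add one voter who lists the rows and then the columns, each by index. The margin of a row $x$ over a column $y$ is $2Z(x,y)+1$, and the last voter decides all other pairs. These $2\Delta b^2+1$ voters induce~$T(Z)$.
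\end{proof}

By (A3) for the top layer, we have $X^-=Y+\lambda^LW'$ except with negligible probability, where $W'$ is a noise matrix independent of $Y$ and~$\theta$. Call an entry \emph{free} if, given $Y$ and~$\theta$, the inequality $Y+\lambda^LW'\ge\theta$ holds at this entry with probability between $1/4$ and~$3/4$.

\begin{lemma}\label{lem:manyvoters}
If each entry is free with probability at least $\sigma\ge n^{-1/4}$, then $\dim T^->\sigma n/\log^2n$ with probability at least~$\sigma/3$.
\end{lemma}

\begin{proof}
With probability at least $\sigma/2$, at least $\sigma n^2/2$ entries are free. Given such $Y$ and~$\theta$, every tournament equals $T(Y+\lambda^LW'-\theta)$ with probability at most $(3/4)^{\sigma n^2/2}$. By (M3), the conditional probability of majority dimension at most $\sigma n/\log^2n$ is at most $(3/4)^{\sigma n^2/2}(2n)^{2\sigma n^2/\log^2n}=o(1)$.
\end{proof}

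\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We choose the parameters so that \eqref{eq:shift} holds, Lemma~\ref{lem:manyvoters} applies with $\sigma\ge n^{-4\varepsilon}$, and, with probability at least $1-1/n$,
\[
\dim T^+\le n^{3/4+6\varepsilon}\ \text{ in case (a)},\qquad \dim T^+\le n^{1/2+3\varepsilon}\ \text{ in case (b)}.
\]
This suffices. Take $\varepsilon\le\delta/7$, and suppose that an algorithm as in the theorem exists. By repetition, we may assume that its error probability is at most~$1/n$. It then reports large dimension with probability at most $2/n$ on~$T^+$, and with probability at least $\sigma/3-1/n$ on~$T^-$. This contradicts Lemma~\ref{lem:hybrid}.

To verify \eqref{eq:shift}, we use that for $0\le a<m/\rho$,
\begin{equation}\label{eq:ratio}
\frac{\nu(a)}{\nu(a+1)}=\frac{(a+1)(1-\rho)}{m-a\rho}.
\end{equation}

\emph{Case (a).} Let $p=1/2$, $\lambda=\lceil n^\varepsilon\rceil$, $m=\lambda^3$, and $L=\lceil1/(4\varepsilon)\rceil$. Then $n^{1/4}\le\lambda^L=O(n^{1/4+\varepsilon})$. Choose the $\theta_y$ independently and uniformly from $[\Theta]$, where $\Theta=8\Lambda m\lambda^L$.

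Except with negligible probability, $a\sim\nu$ is at most $m+\sqrt m\log n$. In that case, \eqref{eq:ratio} gives $\nu(a)/\nu(a+\lambda)\le(1+O(\lambda^{-3/2}\log n))^\lambda\le2$. So \eqref{eq:shift} holds.

Call an entry \emph{critical} if $X^+-W<\theta\le X^+$ holds there. Let $W^\circ$ agree with $W$ on the critical entries and vanish elsewhere. Then $T^+=T(Z)$ for
\[
Z=\sum_{t=1}^L\lambda^tA_t^+-\theta+W^\circ.
\]
Except with negligible probability, all entries of $W$ are at most~$2m$. Given such $W$ and~$X^+$, the entries of a row are critical independently, each with probability at most $2m/\Theta\le n^{-1/4}$. So, again except with negligible probability, all row sums of $W^\circ$ are at most $4mn^{3/4}$. Then $W^\circ$ is a sum of at most $4mn^{3/4}$ zero-one matrices with at most one $1$ per row. Each of these is a sum of single-column rectangles with disjoint rows and columns. The matrix $\theta$ is a sum of $\Theta$ rectangles, namely all rows times $\{y:\theta_y\ge i\}$ for $i\in[\Theta]$. By (A2), Lemma~\ref{lem:few} applies with
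\[
\Delta=O(\lambda^Lm/\rho+\Theta+mn^{3/4})=O(n^{3/4+5\varepsilon}).
\]

Now fix an entry of~$X^-$. By (A1), we have $\E Y\le2\Lambda m\lambda^L=\Theta/4$ there, so $Y\le\Theta/2$ with probability at least~$1/2$. Given such a~$Y$, the event
\[
Y+(m-1)\lambda^L<\theta\le Y+m\lambda^L
\]
has probability $\lambda^L/\Theta$. On this event, $Y+\lambda^LW'\ge\theta$ is equivalent to $W'\ge m$, which has probability $1/2+o(1)$ by the central limit theorem. We can thus take $\sigma=1/(16\Lambda m)\ge n^{-4\varepsilon}$.

\emph{Case (b).} Let $m=1$, and let $\lambda\ge8\Lambda+2$ be an integer constant with $8(\ln\lambda)/\lambda\le\varepsilon$. Put $L=\lceil8(\ln n)/\lambda\rceil$, so that $\lambda^L\le\lambda n^\varepsilon$. Let $\theta_y=\lambda^L$ for all~$y$, and let $p=\lceil\log N\rceil^{-\lambda-1}$.

Except with negligible probability, $a\sim\nu$ is at most $\log n$. In that case, \eqref{eq:ratio} gives $\nu(a)/\nu(a+\lambda)\le(2\log n)^\lambda\le1/p$. So \eqref{eq:shift} holds.

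This time, there is usually no critical entry at all. At a critical entry, $w+\sum_t\lambda^tA^+_t=\lambda^L-1$ for some integer $0\le w<W$. Carrying in base $\lambda$ only decreases a digit sum, and $\lambda^L-1$ has digit sum $(\lambda-1)L$. So $\xi=W+\sum_tA_t^+$ is at least $(\lambda-1)L$ at this entry. But $\xi$ is a sum of independent Bernoulli variables, and $\E\xi\le2\Lambda L$ by (A1). Hence $\E e^\xi\le e^{4\Lambda L}$, and the entry is critical with probability at most
\[
e^{-(\lambda-1-4\Lambda)L}\le e^{-\lambda L/2}\le n^{-4}.
\]
With probability at least $1-n^{-2}$, we thus have $T^+=T(\sum_t\lambda^tA_t^+-\theta)$. By (A2), Lemma~\ref{lem:few} applies with $\Delta=O(\lambda^L/\rho)=O(n^{1/2+2\varepsilon})$.

Finally, fix an entry of~$X^-$. By (A1), $A_L^-$ vanishes there with probability at least $e^{-2\Lambda}$. The sum $W+\sum_{t<L}\lambda^tA_t^-$ is independent of $A_L^-$ and has mean at most $2\Lambda\lambda^{L-1}\le\lambda^L/4$. So $Y<\lambda^L$ with probability at least $\sigma=e^{-2\Lambda}/2$. In that case, $Y+\lambda^LW'\ge\theta$ is equivalent to $W'\ge1$. This has probability $1-1/e+o(1)$, so the entry is free.
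\end{proof}

\appendix

\section{Reducing the Advantage}\label{app:amp}

We prove Lemma~\ref{lem:amp} by the method of Nagda and Raghavendra~\cite{NR}. We remove the low-degree part of the test, average over subgraphs, and apply anticoncentration. Here the functional $\mathcal L$ does the removal. A symmetry argument makes the final advantage a constant even when $p$ tends to zero.

We use orthonormal Fourier expansions in independent two-valued variables, and two standard inequalities~\cite[Chapters~9 and~10]{OD}. Let $u$ be a multilinear polynomial of degree at most $d$ in such variables. If each value has probability at least~$p$, then $\|u\|_4\le(3/p)^{d/2}\|u\|_2$. If the variables are uniform signs, then $\E u^4\le9^d\|u\|_2^4$.

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
Suppose that $|\mathcal L(\Phi)|>n^{-3}$ for infinitely many~$n$. We refute $\PC(p)$ on the corresponding values of~$N$, each of which determines~$n$.

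\emph{Step 1: removing low degrees.} Let $f(Q)$ be the acceptance probability of the test on a $0/1$ matrix~$Q$. Let $\phi_Q(\tau)$ be the expectation of $f$ after each row of $Q$ is independently kept with probability $\tau$ and otherwise replaced by fresh $\mathrm{Bernoulli}(p)$ entries. Put $F(Q)=\mathcal L(\phi_Q)$. Since $\E\phi_{Q_1}=\Phi$, we have $\E F(Q_1)=\mathcal L(\Phi)$.

The derivative $\phi_Q'(0)$ is the sum, over all rows~$x$, of the expectation of $f$ when only $x$ is kept, minus $n\phi_Q(0)$. Hence $|F|\le2n$, and sampling estimates $F$ to any inverse polynomial accuracy in polynomial time. If a set of entries meets exactly $i$ rows, its Fourier coefficient in $Q\mapsto\phi_Q(\tau)$ is $\tau^i$ times its coefficient in~$f$. So its coefficient in $F$ vanishes unless $i>D$.

\emph{Step 2: averaging.} Let $G$ be a graph on~$[N]$. Let $U$ be a uniformly random sequence of $2n$ distinct vertices, and let $G_U$ be the adjacency matrix between the first $n$ and the last $n$ of them. Put $F_U(G)=F(G_U)$ and $g=\E_UF_U$. The function $g$ can also be estimated by sampling, and it is invariant under vertex permutations.

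Fix $C\subseteq[N]$, and let $G$ be $G(N,p)$ with a clique planted on~$C$. Expand $g$ and the $F_U$ in the pairs not contained in~$C$. Let $g^>$ be the part of $g$ on the sets $E$ of pairs that span more than $D$ vertices. The coefficient $\widehat{F_U}(E)$ vanishes unless $U$ contains all these vertices, which has probability at most $(2n/N)^D$. By the Cauchy--Schwarz inequality, $\hat g(E)^2\le(2n/N)^D\,\E_U\widehat{F_U}(E)^2$. Summing over these $E$ gives
\[
\|g^>\|_2^2\le(2n/N)^D\cdot4n^2=O(n^{-8}).
\]
Thus $|g^>|\le n^{-3}/16$ with probability $1-o(1)$. For $C=\emptyset$, Step~1 shows that $g=g^>$.

\emph{Step 3: choosing the clique size.} If $C$ contains each vertex independently with probability~$\rho$, then $G_U$ is distributed as~$Q_1$, so $|\E g|>n^{-3}$. The probability of $|C|>2\rho N$ is negligible, and $|g|\le2n$. So there is a size $s\le2\rho N=O(N^{1/(2+2\varepsilon)})$ such that $|\E g|\ge n^{-3}/2$ for one, and by symmetry for every, fixed $C$ of size~$s$. Fix such a~$C$. The polynomial $u=g-g^>$ has degree at most $d=D^2$, and $\|u\|_2\ge n^{-3}/2$.

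\emph{Step 4: anticoncentration.} We claim that $\E u^4\le(9^d+o(1))\|u\|_2^4$. To see this, normalize $\|u\|_2=1$, and put $I_e=\sum_{E\ni e}\hat u(E)^2$ for each pair $e\not\subseteq C$. Then $\sum_eI_e\le d$. The polynomial $u$ is invariant under permutations of $[N]\setminus C$, and every such pair has an orbit of size at least $N/2$. Hence $I_e\le2d/N$.

Replace the standardized edge variables $z_e$ by uniform signs, one at a time. For the replacement of~$z_e$, write $u=u_0+z_eu_1$, where $u_0$ and $u_1$ do not involve~$z_e$. We have $\|u_0\|_2\le1$ and $\|u_1\|_2^2=I_e$. The first two moments of $z_e$ do not change, and its third and fourth moments change by at most~$1/p$. So $\E u^4$ changes by at most
\[
p^{-1}\bigl(4\|u_0\|_4\|u_1\|_4^3+\|u_1\|_4^4\bigr)\le5p^{-1}(3/p)^{2d}I_e^{3/2}.
\]
Since $\sum_eI_e^{3/2}\le d\sqrt{2d/N}$ and $1/p=N^{o(1)}$, the total change is $o(1)$. At the end, the fourth moment is at most~$9^d$. This proves the claim.

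By the Paley--Zygmund inequality, the original polynomial satisfies $|u|\ge\|u\|_2/2\ge n^{-3}/4$ with probability at least $9^{-d}/2$. By Step~2, $|g|\ge3n^{-3}/16$ with probability at least $9^{-d}/2-o(1)$ when a clique of size $s$ is planted. Without a planted clique, $|g|\le n^{-3}/16$ with probability $1-o(1)$. Estimate $|g|$ to within $n^{-3}/32$ and compare the estimate with $n^{-3}/8$. This test has constant advantage for infinitely many~$N$, contradicting $\PC(p)$.
\end{proof}

\end{document}
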